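\documentclass[a4paper]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Crosscap numbers of alternating knots]
{Crosscap numbers of alternating knots, and a question of Hirasawa and Teragaito}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the crosscap number of every alternating knot. Up to an explicit correction of $0$ or $1$, it is the greatest distance between two spanning trees of the Tait graph. We also answer a question of Hirasawa and Teragaito. There are infinitely many hyperbolic knots having both a boundary-compressible and a boundary-incompressible minimal genus non-orientable spanning surface.
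\end{abstract}
\maketitle

\section{Introduction}

A \textit{spanning surface} for a link $L$ in $S^3$ is a compact connected embedded surface, orientable or not, with boundary $L$. We write $\Gamma(L)$ for the least first Betti number $\beta_1$ of such a surface. If $K$ is a non-trivial knot and only non-orientable surfaces are allowed, the least value of $\beta_1$ is the \textit{crosscap number} $\gamma(K)$. A surface attaining it is a \textit{minimal genus non-orientable spanning surface}. Since a small half-twisted band can be added to any spanning surface,
\[
\Gamma(K)\le\gamma(K)\le\Gamma(K)+1\le 2g(K)+1,
\]
where $g(K)$ is the genus.

The invariant goes back to Clark \cite{C}. Murakami and Yasuhara \cite{MY} found the first knot with $\gamma=2g+1$, and Teragaito \cite{T} computed $\gamma$ for torus knots. Hirasawa and Teragaito \cite{HiT} treated $2$-bridge knots, building on \cite{HaT} and \cite{B}. For these knots they obtained:
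\begin{itemize}
\item[(a)] a test which tells from a plumbed surface itself whether it is minimal, and a move which connects the minimal ones;
\item[(b)] a description of the knots with $\gamma=2g+1$;
\item[(c)] the fact that the minimal genus non-orientable spanning surfaces of a given knot are either all boundary-compressible or all boundary-incompressible.
\end{itemize}
They left open whether (c) holds for every knot.

For general knots there are now algorithms based on normal surfaces \cite{BO,JRST}. For alternating links, Adams and Kindred \cite{AK} reduced the problem to the Kauffman states of one diagram. On that basis, $\gamma$ has been estimated by coefficients of the Jones polynomial \cite{KL}, related to splice moves \cite{IT,K}, and computed in cubic time by Yamada and Ito (see \cite[Section 1]{CKLSV}). Cohen, Kindred, Lowrance, Shanahan and Van Cott \cite{CKLSV} showed how to decide whether $\gamma=\Gamma+1$ once a minimal state has been found, and gave a formula for $2$-bridge links. To our knowledge, no formula was known for a general alternating knot.

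This paper has two aims. The first is to give such a formula, and to extend (a) and (b) to all alternating knots. The topology behind this part is that of \cite{AK}. What we add is that the minimum over states is one side of a min--max theorem on spanning trees. The second aim is to show that (c) fails, even for hyperbolic knots. Our examples realize every odd crosscap number from $5$ on. We do not settle (c) for the remaining crosscap numbers or for alternating knots.

\section{Statement of results}

Let $D$ be a connected alternating diagram of a link $L$ on $S^2$, with $c\ge1$ crossings. Color its regions black and white. The \textit{Tait graph} $G$ has a vertex for each black region and an edge for each crossing.

A \textit{state} is a choice of smoothing at every crossing. It turns $D$ into disjoint \textit{state circles}. Spanning these by disjoint disks and putting a half-twisted band at each crossing gives the \textit{state surface}. The \textit{state graph} has the state circles as vertices and the crossings as edges. A state is \textit{minimal} if its surface has $\beta_1=\Gamma(L)$. We use the following result in the form recorded in \cite[Section 1]{CKLSV}.

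\begin{theorem}[Adams--Kindred \cite{AK}]\label{thm:AK}
Some state of $D$ is minimal. If $L$ has a non-orientable spanning surface with $\beta_1=\Gamma(L)$, then some minimal state has a non-orientable surface.
\end{theorem}

Regard a spanning tree as a set of edges, and put
\[
d(G)=\max\{\,|T\setminus T'| : T,T' \text{ are spanning trees of } G\,\}.
\]

\begin{theorem}\label{thm:formula}
$\Gamma(L)=d(G)$.
\end{theorem}

Thus two spanning trees certify a lower bound for every spanning surface, and the best such bound is exact. The next theorem extends (a). A connected subgraph with $m\ge2$ vertices and $2m-2$ edges is called \textit{tight}. To \textit{switch} a subgraph of a state graph is to change the smoothing at each of its edges.

\begin{theorem}\label{thm:test}
\begin{itemize}
\item[(1)] A state is minimal if and only if, for every $m\ge1$, any $m$ vertices of its state graph span at most $2m-2$ edges.
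\item[(2)] Any two minimal states are joined by a sequence of minimal states, each obtained from the previous one by switching a tight subgraph.
\end{itemize}
\end{theorem}

For a knot diagram, the \textit{Seifert graph} is the state graph of the state given by Seifert's algorithm.

\begin{theorem}\label{thm:crosscap}
Let $D$ be an alternating diagram of a non-trivial knot $K$. Then
\[
\gamma(K)=
\begin{cases}
d(G) & \text{if the Seifert graph has a multiple edge,}\\
d(G)+1 & \text{otherwise.}
\end{cases}
\]
The equality $\gamma(K)=2g(K)+1$ holds exactly in the second case.
\end{theorem}

The last assertion is closely related to \cite[Theorem 1.1]{CKLSV}, where the corresponding condition is imposed on a state already known to be minimal.

\begin{example}
The knot $7_4$ has a Tait graph made of three paths, of lengths $3$, $1$ and $3$, between two vertices. A spanning tree omits two edges, and the omitted pairs can be disjoint. So $d(G)=2$. This graph is also the Seifert graph, and it has no multiple edge. Hence $\gamma(7_4)=3$, as in \cite{MY}.
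\end{example}

\begin{corollary}\label{cor}
With $L$, $D$ and $G$ as above:
\begin{itemize}
\item[(1)] $\det(L)\ge 2^{\Gamma(L)}$.
\item[(2)] $\Gamma(L)\le c/2$, with equality if and only if $G$ is the union of two edge-disjoint spanning trees.
\item[(3)] $\Gamma(L)$, and $\gamma(L)$ if $L$ is a non-trivial knot, can be computed in time $O(c^{3/2})$, up to logarithmic factors.
\end{itemize}
\end{corollary}

Our last theorem answers the question in \cite{HiT}. Boundary-compressibility refers to the part of a surface lying in the knot exterior $E(K)$.

\begin{theorem}\label{thm:mixed}
For every $g\ge2$ there are infinitely many hyperbolic knots $K$ of genus $g$ with $\gamma(K)=2g+1$ which have two minimal genus non-orientable spanning surfaces, one boundary-compressible and the other $\pi_1$-injective and boundary-incompressible.
\end{theorem}

\section{Calculation by the Tait graph}

Let $E$ be the edge set of $G$ and $v$ its number of vertices. For $A\subset E$, let $r(A)$ be the number of edges in a maximal forest contained in $A$. Thus $r(E)=v-1$.

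Let $N_A\subset S^2$ be a regular neighborhood of the subgraph with all $v$ vertices and edge set $A$. The circles of $\partial N_A$ form a state, and every state arises from exactly one $A$. We call this state $A$ as well. The planar surface $N_A$ has $v-r(A)$ components and Euler characteristic $v-|A|$, so it has $v+|A|-2r(A)$ boundary circles. Therefore the first Betti number of the state surface is
\begin{equation}\label{eq:beta}
\beta(A)=|E\setminus A|+2r(A)-r(E).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
The matroid union theorem of Edmonds and Nash-Williams \cite{E,NW}, applied to two copies of the cycle matroid of $G$, says that
\[
\max_{T,T'}|T\cup T'|=\min_{A\subset E}\bigl(|E\setminus A|+2r(A)\bigr),
\]
where $T$ and $T'$ range over spanning trees. (Pairs attaining the maximum are the maximally distant trees of \cite{KK}.) Since $|T\cup T'|=r(E)+|T\setminus T'|$, equation \eqref{eq:beta} gives $d(G)=\min_A\beta(A)$. By Theorem \ref{thm:AK}, this minimum is $\Gamma(L)$.
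\end{proof}

The rank function $r$ is submodular, so \eqref{eq:beta} also gives
\begin{equation}\label{eq:sub}
\beta(A\cup B)+\beta(A\cap B)\le\beta(A)+\beta(B).
\end{equation}
In particular, unions and intersections of minimal states are minimal.

Fix a state $A$ with state graph $H$. The edge set of $H$ is again $E$. Let $r_H$ be the rank function of $H$, and let $\triangle$ denote symmetric difference.

\begin{lemma}\label{lem:switch}
\begin{itemize}
\item[(1)] Every cycle of $H$ is contained in $A$ or in $E\setminus A$. Hence $r_H(X)=r_H(X\cap A)+r_H(X\setminus A)$ for all $X\subset E$.
\item[(2)] If $X\subset A$ or $X\subset E\setminus A$, then $\beta(A\triangle X)-\beta(A)=2r_H(X)-|X|$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Draw each edge of $H$ as a short arc at its crossing, with ends on the state circles. The arcs for $A$ lie in $N_A$, and the others lie outside it. Each state circle separates $S^2$, so a cycle of $H$ must enter and leave that circle on the same side.

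(2) Exchanging the colors replaces $A$ by its complement and changes neither $H$ nor $\beta$. So we may assume $X\subset E\setminus A$. By \eqref{eq:beta}, it suffices to show that $r(A\cup X)-r(A)=r_H(X)$.

Choose a maximal forest $Y\subset X$ in $H$, and add the corresponding bands to $N_A$ one at a time. Each band joins two different boundary circles of the current surface and merges them. These circles bound the same complementary region in $S^2$, so they belong to different components of the surface. Thus $r(A\cup Y)=r(A)+|Y|$. Each edge of $X\setminus Y$ has both ends on one circle of $\partial N_{A\cup Y}$, and so does not raise the rank further.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
(1) Treating the components of a subgraph separately, we see that the stated condition is equivalent to
\begin{equation}\label{eq:sparse}
|X|\le 2r_H(X)\quad\text{for all }X\subset E.
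\end{equation}
Suppose that $A$ is minimal. Lemma \ref{lem:switch}(2) gives \eqref{eq:sparse} for $X\cap A$ and for $X\setminus A$. Adding these and using Lemma \ref{lem:switch}(1) gives it for $X$.

Conversely, assume \eqref{eq:sparse} and let $B$ be any state. By Lemma \ref{lem:switch}(2), both $\beta(A\cup B)$ and $\beta(A\cap B)$ are at least $\beta(A)$. Then \eqref{eq:sub} gives $\beta(B)\ge\beta(A)$. So $A$ is minimal by Theorem \ref{thm:AK}.

(2) Let $A\ne B$ be minimal. Let $X$ be a non-empty one of the sets $B\setminus A$ and $A\setminus B$. Then $A\triangle X$ is $A\cup B$ or $A\cap B$, which is minimal. Hence $|X|=2r_H(X)$. By \eqref{eq:sparse}, every component of the subgraph formed by $X$ is tight. Switching one component gives a minimal state, by Lemma \ref{lem:switch}(2), and lowers $|A\triangle B|$. Induction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crosscap}]
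Let $A$ be the Seifert state and $H$ the Seifert graph. An orientation of a state surface induces an orientation of $K$ which is respected by all the smoothings. Since $K$ is a knot, $A$ is the only state with an orientable surface.

Suppose that two edges of $H$ have the same ends, and let $X$ consist of them. By Lemma \ref{lem:switch}, $\beta(A\triangle X)=\beta(A)$. Thus, whether or not $A$ is minimal, there is a minimal state other than $A$. Its surface is non-orientable, so $\gamma(K)=\Gamma(K)=d(G)$. In particular $\gamma(K)\le2g(K)$.

Suppose that $H$ has no multiple edge. A Seifert graph is planar and bipartite. So a subgraph of $H$ with $m$ vertices has no edge if $m=1$, at most one if $m=2$, and at most $2m-4$ if $m\ge3$. By Theorem \ref{thm:test}(1), $A$ is minimal, and hence $\Gamma(K)=2g(K)$. There is no tight subgraph, so $A$ is the only minimal state by Theorem \ref{thm:test}(2). By Theorem \ref{thm:AK}, no non-orientable spanning surface has $\beta_1=\Gamma(K)$. Hence $\gamma(K)=\Gamma(K)+1=d(G)+1=2g(K)+1$.
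\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) The determinant of $L$ is the number of spanning trees of $G$. We show by induction that a graph with spanning trees $T,T'$ and $|T\setminus T'|=d$ has at least $2^d$ spanning trees. Let $d\ge 1$ and $e\in T\setminus T'$. Choose an edge $f$ on the path in $T'$ between the ends of $e$ which joins the two components of $T-e$. Then $T-e$ and $T'-f$ are spanning trees of $G/e$, while $T-e+f$ and $T'$ are spanning trees of $G-e$. Both pairs are at distance $d-1$. The spanning trees of $G/e$ and $G-e$ together correspond to those of $G$.

(2) The sets $T\setminus T'$ and $T'\setminus T$ are disjoint and have the same size.

(3) A largest union of two forests in $G$ has $v-1+d(G)$ edges. It can be found in the stated time by \cite{GW}.
\end{proof}

\section{Proof of Theorem \ref{thm:mixed}}

We first construct the knot and the two surfaces in an abstract handlebody, where cup products give a lower bound. We then embed the handlebody in $S^3$ so that a small spanning surface gains nothing by leaving it.

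Let $\dist$ denote distance in the curve graph of a closed surface. For a compression body $C$, let $\mathcal D_C$ be the set of essential curves on $\partial_+C$ which bound disks in $C$. We use two known results.
\begin{itemize}
\item For any $k\ge2$, there are knots in $S^3$ whose exteriors have genus $k$ Heegaard splittings $C\cup W$ with $\dist(\mathcal D_C,\mathcal D_W)$ arbitrarily large \cite[Theorem 3.1]{MMS}.
\item A compact orientable $3$-manifold with a Heegaard splitting of distance at least $3$ contains no essential sphere, disk, annulus or torus (see \cite{H,S}).
\end{itemize}
The proof of the next lemma adapts the arguments of \cite{H,S} to surfaces which may be one-sided.

\begin{lemma}\label{lem:confine}
For any $k\ge2$ and $n\ge1$ there is a genus $k$ handlebody $N\subset S^3$ with the following properties.
\begin{itemize}
\item[(1)] $S^3-\Int N$ contains no essential disk, annulus or torus.
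\item[(2)] Let $K\subset\Int N$ be a knot such that $\partial N$ is incompressible in $N-K$. Let $Q$ be a spanning surface for $K$ with $\beta_1(Q)\le n$. Then $K$ has a spanning surface in $N$ which is homeomorphic to $Q$ or has smaller $\beta_1$.
\end{itemize}
\end{lemma}

\begin{proof}
By \cite{MMS}, there are a genus $k+1$ Heegaard splitting $S^3=U\cup_\Sigma W$ and a core $K_0$ of $U$ such that the induced splitting of $E(K_0)$ has distance at least $5n+9$. Cut $U$ along a non-separating disk $\tau$ which misses $K_0$, and shrink the result slightly. This gives a genus $k$ handlebody $N$ with $K_0\subset N\subset\Int U$. Put $C=U-\Int N$. Every disk in the compression body $C$ misses $K_0$, so
\[
\ell:=\dist(\mathcal D_C,\mathcal D_W)\ge5n+9.
\]
This proves (1).

Let $K$ and $Q$ be as in (2). By a \textit{surgery} we mean cutting $Q$ along the boundary of a disk that otherwise misses $Q$, capping with two copies of the disk, and discarding any closed component. A surgery preserves the homeomorphism type or lowers $\beta_1$. So we may assume that no compressing disk exists for $Q$. Since $\partial N$ is incompressible in both $N-K$ and $C$, an essential curve on $\Sigma$ which bounds a disk in $U-K$ belongs to $\mathcal D_C$.

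Sweep out $S^3$ by copies $\Sigma_s$ of $\Sigma$, where $0\le s\le1$. Here $\Sigma_0$ bounds a thin neighborhood of the union of $N$ and an arc dual to $\tau$, and $\Sigma_1$ bounds a thin neighborhood of a spine of $W$. By general position, $Q\cap\Sigma_0$ misses a copy of $\partial\tau$, the curves of $Q\cap\Sigma_1$ bound disks in $W$, and $s$ is a Morse function with distinct critical values on the part of $Q$ in between. For a regular level $s$, let $c(s)$ be the set of curves of $Q\cap\Sigma_s$ that are essential in $\Sigma_s$.

Suppose that $c(s)$ is empty for some $s$. Then surgeries make $Q$ disjoint from $\Sigma_s$. After that, $Q$ meets $\tau$ only in circles, and further surgeries remove these. The resulting surface can be isotoped into $N$, fixing $K$, and we are done. So we assume that $c(s)$ is never empty, and derive a contradiction.

Put $\delta(s)=\dist(\mathcal D_C,c(s))$. Then $\delta(0)\le1$ and $\delta(1)\ge\ell$. Two curves taken just before and just after a critical level can be isotoped to meet at most once, so their distance is at most $2$. Hence $\delta$ changes by at most $2$ at each critical level. It follows that there is an interval $J$ of levels on which $0<\delta<\ell-1$, beginning with $\delta\le2$ and ending with $\delta\ge\ell-3$.

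For regular $s\in J$, no curve of $c(s)$ bounds a disk in $Q$. Otherwise take an innermost such disk. Its interior meets $\Sigma_s$ only in inessential curves, so its boundary is null-homotopic on one side of $\Sigma_s$ in $S^3-K$. By Dehn's lemma that curve lies in $\mathcal D_C$ or $\mathcal D_W$. This gives $\delta(s)=0$ or $\delta(s)\ge\ell-1$, which is false on $J$.

For $j=1,\dots,n+1$, choose $s_j$ in the first interval of regular levels in $J$ on which $\delta\ge5j$. Then $\delta(s_j)$ is $5j$ or $5j+1$. Each $c(s)$ has diameter at most $1$, so
\begin{equation}\label{eq:far}
\dist(c(s_j),c(s_{j+1}))\ge3.
\end{equation}

Cut $Q$ along all the curves of $c(s_1),\dots,c(s_{n+1})$. No piece is a disk, and $\chi(Q)\ge1-n$. So fewer than $n$ pieces have negative Euler characteristic. The remaining curves of $Q\cap\Sigma_{s_j}$ are inessential in $\Sigma_{s_j}$. They bound disks in $Q$, because $Q$ has no compressing disk, and each such disk lies in one piece. Delete the interiors of these disks from a piece $Y$, and call the result $Y^\circ$. It is connected, and its interior misses all the $\Sigma_{s_j}$. There are $n$ regions between consecutive levels $s_j$ and $s_{j+1}$, so one of them contains no $Y^\circ$ with $\chi(Y)<0$. Fix this $j$.

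Let $s$ be a regular level with $s_j<s<s_{j+1}$, and let $u\in c(s)$. The curve $u$ is essential and two-sided in $Q$. It therefore lies in some $Y^\circ$ in this region, and $Y$ is an annulus or a M\"obius band. So $u$ is parallel in $Y$ to a boundary circle of $Y$. The boundaries of the deleted disks are null-homotopic in the level surfaces. Hence $u$ is homotopic in $\Sigma\times[0,1]$ to a curve of $c(s_j)$ or $c(s_{j+1})$.

Thus at every regular level between $s_j$ and $s_{j+1}$ we see a curve of $c(s_j)$ or a curve of $c(s_{j+1})$, up to isotopy. Both kinds must then occur at one level, or at two levels separated by a single critical level. In either case $\dist(c(s_j),c(s_{j+1}))\le2$, contrary to \eqref{eq:far}.
\end{proof}

The next lemma is a standard cup product argument.

\begin{lemma}\label{lem:cup}
Let $N$ be a handlebody and $S\subset\Int N$ an orientable surface of genus $g\ge1$ whose boundary is a knot $K$. Suppose that $H_1(S;\Z_2)\to H_1(N;\Z_2)$ is an isomorphism. Then:
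\begin{itemize}
\item[(1)] every spanning surface $Q\subset N$ for $K$ has $\beta_1(Q)\ge2g$, with equality only if $Q$ is orientable;
\item[(2)] $\partial N$ is incompressible in $N-K$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We use $\Z_2$ coefficients. Let $\widehat Q$ and $\widehat S$ be the closed surfaces obtained by capping off abstractly. A class $x\in H^1(N)$ determines classes $x_Q\in H^1(\widehat Q)$ and $x_S\in H^1(\widehat S)$. The connected sum $\widehat Q\#\widehat S=Q\cup_KS$ maps to $N$, and $H^2(N)=0$. Evaluating $x\smile y$ on this sum gives
\[
x_Q\cdot y_Q=x_S\cdot y_S\qquad(x,y\in H^1(N)),
\]
where the dots are the intersection forms. The right side is a non-singular alternating form on a space of dimension $2g$. So $x\mapsto x_Q$ is injective, and $\beta_1(Q)\ge2g$. If equality holds, then every class in $H^1(\widehat Q)$ has square zero, and $Q$ is orientable.

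(2) If some essential disk of $N$ misses $K$, then so does a non-separating one. Let $x\ne0$ be its dual class. Surgeries on $S$ give a spanning surface $Q$ disjoint from this disk. Then $x_Q=0$, contrary to the injectivity just proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
Let $R$ be a compact orientable surface of genus $g$ with one boundary circle. Put $V=R\times[0,1]$ and $R_0=R\times\{0\}\subset\partial V$. As $g\ge2$, there is an arc $\kappa$ which cuts $R_0$ into two pieces of positive genus. Let $P$ be a regular neighborhood of $(\partial V-\Int R_0)\cup\kappa$ in $\partial V$, and let $\lambda$ be one of its two boundary curves.

The mapping classes of $\partial V$ which act trivially on $H_1(\partial V;\Z_2)$ form a subgroup of finite index. This subgroup has finitely many orbits of curves, so every curve lies within a bounded distance of the orbit of $\lambda$. By \cite{MMS}, there are curves arbitrarily far from $\mathcal D_V$. So, after moving $R_0$, $\kappa$, $P$ and $\lambda$ by an element of this subgroup, we have:
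\begin{itemize}
\item[(i)] $H_1(R_0;\Z_2)\to H_1(V;\Z_2)$ is an isomorphism;
\item[(ii)] $\dist(\lambda,\mathcal D_V)\ge3$.
\end{itemize}
By (ii), every curve in $\mathcal D_V$ meets both $\lambda$ and $\partial R_0$. By the loop theorem, $P$ and $R_0$ are $\pi_1$-injective in $V$.

Shrink $\kappa$ to a point. This turns $\partial R_0$ into a closed curve on $\partial V$ with one double point. Make that point a crossing. We obtain a knot $K$ in the genus $2g$ handlebody $N$ formed by adding a collar to $V$.

The diagram has two checkerboard surfaces, which meet along $K$ and along the vertical arc at the crossing. The first, $S$, consists of the two pieces of $R_0$ joined by a half-twisted band. It is orientable of genus $g$. The second, $F$, consists of the remaining region and a half-twisted band. It has $\beta_1(F)=2g+1$, and so is non-orientable. The inclusions of $S$ and $F$ in $N$ are homotopy equivalent to those of $R_0$ and $P$. Hence both are $\pi_1$-injective in $N$, and $S$ satisfies the hypothesis of Lemma \ref{lem:cup}. Since there is one crossing, the boundary slopes of $S$ and $F$ differ by $2$.

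Identify $N$, by any homeomorphism, with the handlebody of Lemma \ref{lem:confine} for $k=n=2g$.

\begin{claim}\label{cl:min}
$g(K)=g$ and $\gamma(K)=2g+1$.
\end{claim}

\begin{proof}
Let $Q\subset S^3$ be a spanning surface with $\beta_1(Q)\le2g$. By Lemma \ref{lem:cup}(2), we may apply Lemma \ref{lem:confine}(2) to obtain a spanning surface $Q'\subset N$. Lemma \ref{lem:cup}(1) gives $\beta_1(Q')\ge2g\ge\beta_1(Q)$. So $Q'$ is homeomorphic to $Q$, has $\beta_1=2g$, and is orientable. The claim follows, since $K$ bounds $S$ and $F$.
\end{proof}

Thus $F$ is a minimal genus non-orientable spanning surface. Adding a small half-twisted band to $S$ gives another one, and that one is boundary-compressible.

\begin{claim}
$F$ is $\pi_1$-injective and boundary-incompressible in $E(K)$.
\end{claim}

\begin{proof}
Since $F$ is $\pi_1$-injective in $N$, it is so in $N\cap E(K)$. The surface $\partial N$ is incompressible on both sides in $E(K)$, so $F$ is $\pi_1$-injective in $E(K)$.

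Suppose that a properly embedded arc $a\subset F$ cobounds a disk with an arc in $\partial E(K)$. Close up $a$ along $\partial F$ to a loop $u$. This loop is peripheral in $E(K)$, so it commutes with $\partial F$ there, and hence in the free group $\pi_1(F)$. Since $\beta_1(F)\ge2$, the element $\partial F$ is not a proper power. So $u$ is a power of $\partial F$, and $a$ is inessential in $F$.
\end{proof}

\begin{claim}
$K$ is hyperbolic.
\end{claim}

\begin{proof}
The exterior contains the closed incompressible surface $\partial N$ of genus $2g$, so $K$ is neither trivial nor a torus knot. By Thurston's hyperbolization theorem, it suffices to exclude an essential torus $T\subset E(K)$.

By Lemma \ref{lem:confine}(1), we can isotope $T$ into $N$. The knot $K$ is non-trivial in $\pi_1(N)$, so $N-K$ is irreducible. Since $T$ compresses in $N$, it lies in a ball in $N$ or bounds a solid torus in $N$. We may make $T$ meet either one of $S$ and $F$ only in curves which are essential in both surfaces.

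Suppose that $T$ lies in a ball. Then all loops on $T$ are trivial in $\pi_1(N)$. As $F$ is $\pi_1$-injective in $N$, we can make $T$ disjoint from $F$. The curves of $T\cap S$ then miss the arc at the crossing. They are trivial in $S$, so they bound disks in $S-F$, and they can be removed while keeping $T$ disjoint from $F$. Now $T$ lies in a component of $N-(S\cup F)$. These components are a handlebody and a collar of $\partial N$, and neither contains an incompressible torus. This is a contradiction.

Suppose that $T$ bounds a solid torus $M\subset N$. Then $K\subset M$, since $T$ is incompressible in $E(K)$. Make $T\cap F$ consist of essential curves. The fundamental group of the component of $F\cap M$ containing $K$ injects into $\pi_1(M)=\Z$. So this component is not all of $F$, and it is an annulus from $K$ to $T$. As $T$ is not boundary-parallel, $K$ is a non-trivial cable of the core of $M$, and the boundary slope of $F$ is the cabling slope. The same argument applies to $S$. But $S$ and $F$ have different slopes.
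\end{proof}

It remains to obtain infinitely many knots. We may change the identification of $N$ by $m$ full twists along a non-separating disk, dual to any primitive class $x\in H^1(N;\Z)$. This changes the symmetrized Seifert matrix $B$ of $S$ to $B\pm2m\,ww^{t}$, where $w$ represents the restriction of $x$ to $S$. By (i), these vectors $w$ fill out the primitive elements of a lattice of full rank. So we can choose $x$ with $w^{t}B^{-1}w\ne0$. The determinant of the knot is then $|\det B|\cdot|1\pm2m\,w^{t}B^{-1}w|$, which takes infinitely many values.
\end{proof}

\section{Examples}

We first show how Theorem \ref{thm:test} specializes to $2$-bridge knots.

\begin{example}
Consider a subtractive continued fraction $[b_1,\dots,b_n]$ with all $|b_i|\ge2$. Its plumbed surface is a state surface of an alternating diagram \cite[Section 2]{CKLSV}. The state graph is a chain of cycles of lengths $|b_i|$, in which consecutive cycles share an edge exactly when the two coefficients have the same sign. The cycles of a run $b_i,\dots,b_j$ of one sign have
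\[
\sum_{l=i}^j|b_l|-(j-i)\ \text{ edges}\quad\text{and}\quad \sum_{l=i}^j|b_l|-2(j-i)\ \text{ vertices}.
\]
They violate Theorem \ref{thm:test}(1) exactly when $\sum_{l=i}^j(|b_l|-3)\le-2$. Some run does so if and only if the fraction contains $\pm(2,2)$ or $\pm(2,3,\dots,3,2)$. These are the patterns removed by the algorithm of \cite{HiT}. A coefficient $\pm2$ gives a tight subgraph with two vertices, and switching it corresponds to their rectangle move.
\end{example}

\begin{example}
The table gives $\Gamma(L)$ for several kinds of Tait graph, with $v$ vertices and $c$ edges.
\begin{center}
\begin{tabular}{ll}
Tait graph & $\Gamma(L)$\\
\hline
simple, with no triangle & $c-v+1$\\
simple, with all degrees at most $3$ & $c-v+1$\\
simple and outerplanar & $c-v+1$\\
simple triangulation, $v\ge4$ & $v-1$\\
wheel with $n\ge3$ spokes & $n$
\end{tabular}
\end{center}
In the first three rows, the state whose graph is $G$ passes the test of Theorem \ref{thm:test}(1). The fourth row follows from the second by passing to the dual graph. A wheel is a union of two edge-disjoint spanning trees, which gives the last row.
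\end{example}

The last example shows that the equality $\gamma=2g+1$ places no restriction on the Seifert form.

\begin{example}
Let $S$ be an orientable surface of genus $g\ge1$ with one boundary circle, and let $N$ be a regular neighborhood of $S$. Embed $N$ as in Lemma \ref{lem:confine}, with $k=n=2g$. As in Claim \ref{cl:min}, the knot $\partial S$ has genus $g$ and crosscap number $2g+1$. Twisting along disks of $N$ changes the Seifert matrix by an arbitrary symmetric integer matrix. Hence every Seifert matrix of size $2g$ belongs to a knot with $\gamma=2g+1$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AK} C. Adams and T. Kindred, \textit{A classification of spanning surfaces for alternating links}, Algebr. Geom. Topol. \textbf{13} (2013), 2967--3007.

\bibitem{B} K. Bessho, \textit{Incompressible surfaces bounded by links}, Master's thesis, Osaka University, 1994.

\bibitem{BO} B. A. Burton and M. Ozlen, \textit{Computing the crosscap number of a knot using integer programming and normal surfaces}, arXiv:1107.2382.

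\bibitem{C} B. E. Clark, \textit{Crosscaps and knots}, Internat. J. Math. Math. Sci. \textbf{1} (1978), 113--123.

\bibitem{CKLSV} M. Cohen, T. Kindred, A. M. Lowrance, P. D. Shanahan and C. A. Van Cott, \textit{Average crosscap number of a $2$-bridge knot}, arXiv:2501.03099.

\bibitem{E} J. Edmonds, \textit{Minimum partition of a matroid into independent subsets}, J. Res. Nat. Bur. Standards \textbf{69B} (1965), 67--72.

\bibitem{GW} H. N. Gabow and H. H. Westermann, \textit{Forests, frames, and games: algorithms for matroid sums and applications}, Algorithmica \textbf{7} (1992), 465--497.

\bibitem{H} K. Hartshorn, \textit{Heegaard splittings of Haken manifolds have bounded distance}, Pacific J. Math. \textbf{204} (2002), 61--75.

\bibitem{HaT} A. Hatcher and W. Thurston, \textit{Incompressible surfaces in $2$-bridge knot complements}, Invent. Math. \textbf{79} (1985), 225--246.

\bibitem{HiT} M. Hirasawa and M. Teragaito, \textit{Crosscap numbers of $2$-bridge knots}, Topology \textbf{45} (2006), 513--530.

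\bibitem{IT} N. Ito and Y. Takimura, \textit{Crosscap number and knot projections}, Internat. J. Math. \textbf{29} (2018).

\bibitem{JRST} W. Jaco, J. H. Rubinstein, J. Spreer and S. Tillmann, \textit{Slope norm and an algorithm to compute the crosscap number}, arXiv:2108.07599.

\bibitem{KL} E. Kalfagianni and C. R. S. Lee, \textit{Crosscap numbers and the Jones polynomial}, Adv. Math. \textbf{286} (2016), 308--337.

\bibitem{K} T. Kindred, \textit{Crosscap numbers of alternating knots via unknotting splices}, Internat. J. Math. \textbf{31} (2020).

\bibitem{KK} G. Kishi and Y. Kajitani, \textit{Maximally distant trees and principal partition of a linear graph}, IEEE Trans. Circuit Theory \textbf{16} (1969), 323--330.

\bibitem{MMS} Y. N. Minsky, Y. Moriah and S. Schleimer, \textit{High distance knots}, Algebr. Geom. Topol. \textbf{7} (2007), 1471--1483.

\bibitem{MY} H. Murakami and A. Yasuhara, \textit{Crosscap number of a knot}, Pacific J. Math. \textbf{171} (1995), 261--273.

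\bibitem{NW} C. St. J. A. Nash-Williams, \textit{An application of matroids to graph theory}, Theory of Graphs (Rome, 1966), Dunod, Paris, 1967, 263--265.

\bibitem{S} M. Scharlemann, \textit{Proximity in the curve complex: boundary reduction and bicompressible surfaces}, Pacific J. Math. \textbf{228} (2006), 325--348.

\bibitem{T} M. Teragaito, \textit{Crosscap numbers of torus knots}, Topology Appl. \textbf{138} (2004), 219--238.

\end{thebibliography}

\end{document}
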